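\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\ls}{\lesssim}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Quadratic Klein-Gordon systems without decay]{Quadratic Klein-Gordon systems without decay:\\ sharp conditions on masses and regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions $n\ge2$, the sets of positive masses and the exponents $s$ for which every quadratic system
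\[ (\Box+m_i^2)u_i=\cN_i(u_1,\dots,u_K),\qquad i=1,\dots,K, \]
has global solutions for small data in $H^s\times H^{s-1}$. One needs $s\ge\max(\frac12,\frac n2-2)$, together with $m_i+m_j>m_k$ if $n=2$ and $m_i+m_j\ne m_k$ if $n=3$. Under these conditions the solutions scatter. If one of them fails, there is a system with finite time blow-up from arbitrarily small data. The main new case is the resonant regime $m_k>m_i+m_j$ in three dimensions, which we treat in $H^{1/2}$ without weights or angular regularity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Consider the Cauchy problem on $\R\times\R^n$
\begin{equation}\label{nlkg}
\begin{aligned}
(\Box+m_i^2)u_i&=\cN_i(u_1,\dots,u_K),\qquad i=1,\dots,K,\\
(u_i,\partial_tu_i)(0)&=(f_i,g_i),
\end{aligned}
\end{equation}
where $\Box=\partial_t^2-\Delta$, the masses are positive, and the $\cN_i$ are homogeneous quadratic polynomials with complex coefficients.

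For small, smooth and localized data the theory goes back to Klainerman \cite{Kl} and Shatah \cite{Sh} when $n=3$, and to Ozawa, Tsutaya and Tsutsumi \cite{OTT} when $n=2$. With such data, different masses are a mild obstacle. In two dimensions it is enough that $m_i+m_j\neq m_k$ \cite{Su,DFX}. In three dimensions even different speeds can be handled \cite{IP}, with arbitrary positive masses \cite{De}.

The study of data which merely lie in a Sobolev space was begun by Delort and Fang \cite{DeF}. The closest predecessor of this paper is the work of Schottdorf \cite{Sc}, who proved global existence and scattering for \eqref{nlkg} with small data in $H^s\times H^{s-1}$ when
\begin{equation}\label{old}
n\ge2,\qquad s\ge\max\big(\tfrac12,\tfrac{n-2}2\big),\qquad 2\min_i m_i>\max_i m_i .
\end{equation}
The last condition says that the product of two free waves never resonates with a third. Scalar equations were studied further by Guo and Shen \cite{GS} and, in the quasilinear case, by Hou and Yin \cite{HY}. The same mass condition is imposed in the results on the Dirac-Klein-Gordon system by Bejenaru and Herr \cite{BH} and by Bejenaru and Borges \cite{BB}. Candy and Herr \cite{CH1,CH2} reached resonant masses for that system in three dimensions by means of bilinear restriction estimates, but they require angular regularity of the data. We know of no result for resonant masses in three dimensions which assumes Sobolev regularity alone.

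There is a reason why this case is delicate. Suppose that $m_3>m_1+m_2$. Three resonant waves then travel with different velocities which lie on one line. Packets of length $T$ and width $T^{1/2}$ interact for a time $T$, and if they are normalized in $L^2$, the strength of the interaction is $T^{(3-n)/4}$. So for $n=3$ every scale contributes equally. Correspondingly, an argument by bilinear restriction would need the endpoint $L^{3/2}(\R^{1+3})$. This endpoint is treated for free waves on the paraboloid in \cite{Le,Ya}, whereas the estimates in $V^2$ of \cite{CH1} stop short of it. Trilinear restriction theory, recently applied to a quadratic Schr\"odinger equation in \cite{BBC}, does not apply directly, since the three normals are linearly dependent at every resonance.

We show that the scales can nevertheless be summed, and this leads to a complete answer. Put
\[ s_n=\max\big(\tfrac12,\tfrac n2-2\big),\qquad \cH^s=(H^s\times H^{s-1})^K, \]
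and consider the following condition on all triples of masses, repetitions allowed:
\begin{equation}\tag{M}\label{M}
\begin{cases}
m_i+m_j>m_k&\text{if }n=2,\\
m_i+m_j\ne m_k&\text{if }n=3,\\
\text{no restriction}&\text{if }n\ge4.
\end{cases}
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$ and $s\ge s_n$, and assume \eqref{M}. There is $\epsilon>0$ such that for all $(f,g)\in\cH^s$ with $\|(f,g)\|_{\cH^{s_n}}\le\epsilon$ the system \eqref{nlkg} has a solution $u\in C(\R,H^s)\cap C^1(\R,H^{s-1})$ with
\[ \sup_t\|(u,\partial_tu)(t)\|_{\cH^s}\ls\|(f,g)\|_{\cH^s}. \]
It scatters in $\cH^s$ as $t\to\pm\infty$, and its dependence on the data is Lipschitz on bounded subsets of $\cH^s$. It is unique among continuous solutions whose half waves belong to the spaces $Y^{s_n}$ of Section \ref{prelim}.
\end{theorem}

\begin{theorem}\label{sharp}
Let $n\ge2$ and $s\in\R$, and fix a finite nonempty set of positive masses. Suppose that $s<s_n$ or that the set violates \eqref{M}. Then there is a system \eqref{nlkg} with real coefficients, $K\le10$ and masses from this set, which has real Schwartz data of arbitrarily small $\cH^s$ norm whose classical solution blows up in finite time.
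\end{theorem}

Thus the mass condition in \eqref{old} is necessary for $n=2$, while for $n=3$ it can be relaxed to the exclusion of the single relation $m_i+m_j=m_k$. For the excluded masses some decay of the data is really needed. Theorem \ref{sharp} is a statement about the class of all systems, and a particular system may of course behave better.

The new parts are Theorem \ref{sharp} and the case $n=3$ of Theorem \ref{main}. The case $n=2$ is essentially that of \cite{Sc}. The case $n\ge4$ improves on \eqref{old}, but it is a standard Strichartz argument, compare \cite{LS,Wa}. Both cost only a few extra lines.

We use the $U^q$ and $V^2$ framework of \cite{HHK,Sc}. The key fact, Proposition \ref{bilin}, is that the Duhamel integral of two resonant free waves has finite $q$-variation for some $q<2$. Its proof uses Lorentz symmetry in place of wave packets and is given in Appendix \ref{app}. Sections \ref{secbil} to \ref{secmain} deduce Theorem \ref{main} from it, and Section \ref{secsharp} contains the counterexamples.

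\section{Definitions and preliminaries}\label{prelim}

\subsection*{Notation}
We write $\jb\xi_m=(m^2+|\xi|^2)^{1/2}$ and $\jb\xi=\jb\xi_1$. For $N\in\{1,2,4,\dots\}$ let $P_N$ be the sharp projection onto the frequencies $N\le\jb\xi<2N$. A norm without subscript is an $L^2$ norm in $x$ or $\xi$. Implicit constants may depend on the masses. For space-time frequencies $p=(p^0,\vec p\,)$, the symbols $p\cdot p'=p^0p'^0-\vec p\cdot\vec p\,'$ and $p^2=p\cdot p$ refer to the Minkowski form.

Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Define $\varphi$ by $\hat\varphi=\chi$, and put $\varphi_R=R^{-1}\varphi(\cdot/R)$. Convolution with $\varphi_R$ is always taken in time.

\subsection*{$U^q$ and $V^2$ spaces}
Let $H$ be a Hilbert space. The space $V^2(H)$ consists of the right-continuous $f:\R\to H$ for which
\[ \|f\|_{V^2}=\sup_t\|f(t)\|_H+\sup_{t_0<\dots<t_l}\Big(\sum_k\|f(t_k)-f(t_{k-1})\|_H^2\Big)^{1/2} \]
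is finite. Such functions have limits at $\pm\infty$. A $U^q$ atom is a finite sum $\sum_k\ind{I_k}f_k$, with disjoint and possibly unbounded intervals $I_k=[a_k,b_k)$ and with $\sum_k\|f_k\|_H^q\le1$. The associated atomic space is $U^q(H)$. We omit $H$ when it is $L^2$. The only nontrivial fact we need is the continuous embedding
\begin{equation}\label{emb}
V^2(H)\subset U^q(H),\qquad 2<q<\infty,
\end{equation}
for which we refer to \cite[Section 2]{HHK}.

\subsection*{Function spaces}
\begin{definition}
The space $Y^s=Y^s_{m,\pm}$ is defined by the norm
\[ \|u\|_{Y^s}^2=\sum_NN^{2s}\|e^{\mp it\jb D_m}P_Nu\|_{V^2}^2 . \]
We call $e^{\mp it\jb D_m}u$ the profile of $u$.
\end{definition}

The profile of $u\in Y^s$ lies in $V^2(H^s)$, and multiplication by $\ind{[a,b)}(t)$ is uniformly bounded on $Y^s$. The half waves $u_i^\pm=\frac12(u_i\mp i\jb D_{m_i}^{-1}\partial_tu_i)$ satisfy $u_i=u_i^++u_i^-$, and \eqref{nlkg} becomes
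\begin{equation}\label{duhamel}
u_i^\pm=e^{\pm it\jb D_{m_i}}u_i^\pm(0)\mp\tfrac i2\,\cI^\pm_{m_i}\cN_i(u),
\end{equation}
where $\cI_m^\pm F(t)=\int_0^te^{\pm i(t-t')\jb D_m}\jb D_m^{-1}F(t')\,dt'$.

\begin{lemma}\label{dual}
For $F\in L^\infty_tL^1_x$ we have
\[ \|\cI_m^\pm F\|_{Y^s_{m,\pm}}\ls\sup_w\Big|\iint Fw\,dx\,dt\Big|, \]
where $w$ runs through the functions in the unit ball of $Y^{1-s}_{m,\mp}$ with bounded support in $t$ and $\xi$. If the right side is finite, then $\cI^\pm_mF\in C(\R,H^s)$.
\end{lemma}

\begin{proof}
For finitely many $N$ choose finite increasing sequences $(t_{N,k})_k$. Let $\Delta_{N,k}$ be the corresponding increments of the profile of $P_N\cI^\pm_mF$, and let $A^2=\sum_{N,k}N^{2s}\|\Delta_{N,k}\|^2$. Define $w$ by
\[ \bar w=\sum_{N,k}N^{2s}\ind{[t_{N,k-1},t_{N,k})}\,e^{\pm it\jb D_m}\jb D_m^{-1}\Delta_{N,k}. \]
Then $\iint Fw=A^2$ and $\|w\|_{Y^{1-s}}\ls A$. This bounds the variations, and hence also the suprema, because the profile vanishes at $t=0$. Each $P_N\cI_m^\pm F$ is continuous, and the sum over $N$ converges uniformly in $H^s$.
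\end{proof}

\begin{lemma}\label{modul}
Let $0<\delta\ll1$. Every $u\in Y^{1/2}_{m,\pm}$ splits as $u=u^l+u^h$, with
\[ \|u^l\|_{Y^{1/2}}+\delta^{1/2}\|u^h\|_{L^2_{t,x}}\ls\|u\|_{Y^{1/2}}, \]
where the Fourier support of $u^l$ lies in the set $|\tau\mp\jb\xi_m|\ls\delta/\jb\xi$. In particular, $p^2=m^2+O(\delta)$ on this support.
\end{lemma}

\begin{proof}
Define $u^l$ by convolving the profile of $P_Nu$ with $\varphi_{N/\delta}$. Summing over arithmetic progressions shows $\int\|f(t+h)-f(t)\|^2dt\le|h|\|f\|_{V^2}^2$. Hence $\|f-\varphi_R*f\|_{L^2_{t,x}}\ls R^{1/2}\|f\|_{V^2}$, and we sum over $N$ by orthogonality.
\end{proof}

\section{Bilinear and Strichartz estimates}\label{secbil}

\begin{proposition}[Strichartz]\label{strich}
Let $\frac{2(n+2)}n\le q<\infty$ and $\sigma=\max(\frac12,\frac n2-\frac{n+1}q)$. Then
\[ \|e^{\pm it\jb D_m}f\|_{L^q(\R^{1+n})}\ls\|f\|_{H^\sigma},\qquad\|u\|_{L^q(\R^{1+n})}\ls\|u\|_{Y^\sigma}. \]
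\end{proposition}

\begin{proof}
For $q\le\frac{2(n+1)}{n-1}$ the first bound is in \cite{St}. For larger $q$ it follows from the wave admissible estimates (see \cite{DF}) and the Sobolev embedding. It extends to $U^q$ atoms, so \eqref{emb} gives the second bound.
\end{proof}

For the rest of this section let $n=3$, and suppose that one of $m_1,m_2,m_3$ is strictly larger than the sum of the other two. We can then fix vectors with
\begin{equation}\label{ref}
P_1+P_2+P_3=0,\qquad P_j^2=m_j^2,
\end{equation}
any two of which are linearly independent. Indeed, take $P_1=(m_1,0,0,0)$ and $P_2=(a,\sqrt{a^2-m_2^2},0,0)$, where $a=(m_3^2-m_1^2-m_2^2)/(2m_1)$ satisfies $|a|>m_2$.

High frequency interactions will be moved to \eqref{ref} by a Lorentz transformation, which tilts the time slices. To allow for this, let $\beta\in\R^3$ with $|\beta|\le1$. In this section and in the appendix we identify the Fourier variable $(\tau,\xi)$ with the Minkowski vector
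\begin{equation}\label{coord}
p=(\tau,\xi+\tau\beta).
\end{equation}
We have $|\partial_\tau p^2|=2|(1,\beta)\cdot p|\ge2(|p^0|-|\vec p\,|)\gtrsim1$ near $P_j$. So near $P_j$ the mass shell $p^2=m_j^2$ is a smooth graph $\tau=\phi_j(\xi)$. \emph{All bounds below are uniform in $\beta$.}

Let $\eta>0$ be small, depending only on the masses. Let $\theta_j$ be a real smooth cutoff which equals one within distance $\eta$ of the $\xi$-coordinate of $P_j$ and vanishes beyond distance $2\eta$. Define
\[ S_jf(t,x)=\int e^{i(t\phi_j(\xi)+x\cdot\xi)}\theta_j(\xi)f(\xi)\,d\xi,\qquad
\Lambda(t;f,g,h)=\int S_1f\,S_2g\,S_3h\,dx. \]
Define $X(t;f,g)\in L^2$ by $\Lambda(t;f,g,h)=\int X(t;f,g)\,h\,d\xi$. The setting is symmetric, so everything we prove also holds after permuting the indices $1,2,3$.

\begin{proposition}[Bilinear estimate]\label{bilin}
There is $q<2$ such that for every finite family of disjoint bounded intervals $I_k$,
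\[ \Big(\sum_k\Big\|\int_{I_k}X(t;f,g)\,dt\Big\|^q\Big)^{1/q}\ls\|f\|\,\|g\|. \]
\end{proposition}

The proof is in Appendix \ref{app}. The strict inequality $q<2$ is what allows us to pass from free waves to $V^2$.

\begin{proposition}\label{local}
There is $q_*\in(2,3)$ such that, uniformly in bounded intervals $I$,
\[ \Big|\int_I\Lambda\big(t;f_1(t),f_2(t),f_3(t)\big)\,dt\Big|\ls\prod_{j=1}^3\|f_j\|_{U^{q_*}}. \]
\end{proposition}

\begin{proof}
First let $f_j=\sum_{a=1}^{M_j}\ind{I_{j,a}}f_{j,a}$, with disjoint intervals and $\|f_{j,a}\|\le1$. By symmetry assume that $M_3$ is the largest of the $M_j$. The nonempty sets $I\cap I_{1,a}\cap I_{2,b}\cap I_{3,c}$ are disjoint intervals $J_k$, and there are at most $4M_3$ of them. With independent random signs put $F_1=\sum_a\varepsilon_af_{1,a}$ and $F_2=\sum_b\varepsilon'_bf_{2,b}$. Then $X(t;f_{1,a},f_{2,b})=\mathbb E[\varepsilon_a\varepsilon_b'X(t;F_1,F_2)]$. By Proposition \ref{bilin} the integral is therefore at most
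\[ \mathbb E\sum_k\Big\|\int_{J_k}X(t;F_1,F_2)\,dt\Big\|\ls M_3^{1-\frac1q}(M_1M_2)^{\frac12}\le(M_1M_2M_3)^{\frac12-\gamma}, \]
where $\gamma=\frac13(\frac1q-\frac12)>0$.

Choose $q_*\in(2,3)$ with $q_*(\frac12-\gamma)<1$. A $U^{q_*}$ atom has $O(2^{aq_*})$ steps of size about $2^{-a}$, for $a\ge0$. Grouping the steps of three atoms by size and applying the bound above gives three convergent geometric series.
\end{proof}

\section{Trilinear estimates}\label{sectri}

\begin{theorem}[Trilinear estimate]\label{trilin}
Let $n\ge2$, let $m_1,m_2,m_3$ satisfy \eqref{M}, and let the signs $\pm_j$ be arbitrary. Uniformly in bounded intervals $I$,
\[ \Big|\int_I\int u_1u_2u_3\,dx\,dt\Big|\ls\|u_1\|_{Y^{s_n}_{m_1,\pm_1}}\|u_2\|_{Y^{1/2}_{m_2,\pm_2}}\|u_3\|_{Y^{1/2}_{m_3,\pm_3}}. \]
\end{theorem}

\begin{proof}
We use H\"older's inequality in $L^r\times L^q\times L^q$ on space-time, where
\begin{equation}\label{expo}
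(r,q)=\begin{cases}(2,4),&n=2,3,\\(3,3),&n=4,\\\big(\frac{n+1}2,\frac{2(n+1)}{n-1}\big),&n\ge5.\end{cases}
\end{equation}
By Proposition \ref{strich} we always have $Y^{1/2}\subset L^q$. If $n\ge4$, then also $Y^{s_n}\subset L^r$, and we are done.

Let $n\in\{2,3\}$. We may assume that the $u_j$ vanish for $t\notin I$ and, by density, that they have bounded support in $\xi$. Apply Lemma \ref{modul} with a small fixed $\delta$. Every term with a factor $u_j^h$ is bounded using \eqref{expo}. It remains to estimate
\begin{equation}\label{low}
\iint u_1^lu_2^lu_3^l\,dx\,dt ,
\end{equation}
which involves only frequencies with
\begin{equation}\label{near}
p_1+p_2+p_3=0,\qquad p_j^2=m_j^2+O(\delta).
\end{equation}
Two of these timelike vectors have the same time orientation. By the reverse triangle inequality, the length of the third is at least the sum of their lengths. So if $m_i+m_j>m_k$ for all permutations, \eqref{low} vanishes for small $\delta$. By \eqref{M} we are left with the situation of Section \ref{secbil}, and we take $\delta\ll\eta$.

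\emph{Decomposition into cells.} The sheet $\tau=\pm_j\jb\xi_{m_j}$, with the metric induced by the Minkowski form, is a hyperbolic space. Divide it into the Voronoi cells of a maximal $\delta$-separated set. We identify a cell $A$ with its projection to $\xi$-space and write $P_A$ for the corresponding frequency projection. Then \eqref{low} is a finite sum of terms $\iint\prod_jP_{A_j}u_j^l$.

Consider a nonzero term and a triple \eqref{near} from its Fourier supports. The Gram matrix of $p_1,p_2$ is within $O(\delta)$ of that of $P_1,P_2$. Putting $p_1$ at rest and rotating $p_2$, we find a Lorentz transformation $\Gamma$, possibly reversing time, with $\Gamma p_j=P_j+O(\delta)$. Let $e_0=(1,0,0,0)$, and write $\Gamma e_0=\pm\lambda(1,\beta)$ with $\lambda\ge1$ and $|\beta|<1$. The time component of $p_j$ is $\Gamma p_j\cdot\Gamma e_0$, which has size $\lambda$. By Lemma \ref{modul}, $p_j$ thus differs from a point of the cell $A_j$ by $O(\delta/\lambda)e_0$, and $\Gamma$ maps this difference to a vector of size $O(\delta)$.

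Consequently $\Gamma$ maps the whole cell $A_j$ into an $O(\delta)$-neighbourhood of $P_j$, and $\jb\xi\sim\lambda$ on $A_j$. After normalization to the forward unit hyperboloid, the three cells are at bounded distance from one another. Hence each cell occurs in only $O(1)$ nonzero terms.

\emph{Change of variables.} Define $(\tau',\xi')$ by $\Gamma p=(\tau',\xi'+\tau'\beta)$. This linear map has determinant $\pm1$ and sends $e_0$ to $(\pm\lambda,0)$. The dual change of variables therefore satisfies
\[ t=\pm\lambda t',\qquad dx'\,dt'=dx\,dt,\qquad dx'=\lambda\,dx\ \text{ on each time slice}. \]
It takes a free wave with datum $\psi$ and frequencies in $A_j$ to a wave $S_jf$ with $\|f\|\sim\lambda^{1/2}\|\psi\|\sim\|\psi\|_{H^{1/2}}$, and it takes time intervals to time intervals. Let $v_j$ be the profile of $u_j^l$. Proposition \ref{local}, applied on intervals exhausting $\R$, gives
\[ \Big|\iint\prod_jP_{A_j}u_j^l\,dx\,dt\Big|\ls\prod_j\|P_{A_j}v_j\|_{U^{q_*}(H^{1/2})}. \]

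\emph{Summation.} For an atom $\sum_k\ind{I_k}f_k$ in $U^{q_*}(H^{1/2})$ we have, since $2\le q_*\le3$,
\[ \sum_A\Big(\sum_k\|P_Af_k\|_{H^{1/2}}^{q_*}\Big)^{3/q_*}\le\Big(\sum_k\sum_A\|P_Af_k\|_{H^{1/2}}^{q_*}\Big)^{3/q_*}\le1. \]
With \eqref{emb} this gives $\sum_A\|P_Av_j\|^3_{U^{q_*}(H^{1/2})}\ls\|u_j\|_{Y^{1/2}}^3$. H\"older's inequality over the cells completes the proof.
\end{proof}

\section{Proof of the main theorem}\label{secmain}

\begin{proposition}\label{tame}
Assume \eqref{M} and $s\ge s_n$. For any masses of the system and any signs,
\[ \|\cI^\pm_m(uv)\|_{Y^s}\ls\|u\|_{Y^s}\|v\|_{Y^{s_n}}+\|u\|_{Y^{s_n}}\|v\|_{Y^s}. \]
\end{proposition}

\begin{proof}
For $s=\frac12$ this is Lemma \ref{dual} combined with Theorem \ref{trilin}. Let $s>\frac12$, let $w$ be as in Lemma \ref{dual}, and write $u_{>}=\sum_{N'\ge N/8}P_{N'}u$, $u_{<}=u-u_>$, and likewise for $v$. Since $u_<v_<$ does not interact with $P_Nw$,
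\[ \iint uv\,P_Nw=\iint u_>\,v\,P_Nw+\iint u_<\,v_>\,P_Nw. \]
By Theorem \ref{trilin} the first term is $O\big(N^{s-\frac12}\|u_>\|_{Y^{1/2}}\|v\|_{Y^{s_n}}\|P_Nw\|_{Y^{1-s}}\big)$. As $s>\frac12$, we have $\sum_NN^{2s-1}\|u_>\|_{Y^{1/2}}^2\ls\|u\|_{Y^s}^2$, and we sum by the Cauchy-Schwarz inequality. The second term is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $U=(u_i^\pm)$, and consider the set of $U$ with
\[ \|U\|_{Y^{s_n}}\le C\epsilon,\qquad\|U\|_{Y^s}\le C\|(f,g)\|_{\cH^s}. \]
It is complete for the metric of $Y^{s_n}$. If $C$ is large and $\epsilon$ is small, Proposition \ref{tame} shows that the right side of \eqref{duhamel} is a contraction of this set. The fixed point is continuous in $H^s$ by Lemma \ref{dual}. Its profiles lie in $V^2(H^s)$, so they converge as $t\to\pm\infty$, which is scattering. For two such solutions, Proposition \ref{tame} gives
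\begin{multline*}
\|U-U'\|_{Y^s}\ls\|(f-f',g-g')\|_{\cH^s}+\epsilon\|U-U'\|_{Y^s}\\
+(\|U\|_{Y^s}+\|U'\|_{Y^s})\|U-U'\|_{Y^{s_n}}.
\end{multline*}
Using this first at the level $s_n$ and then at the level $s$ proves the Lipschitz dependence.

Finally, suppose that two continuous solutions in $Y^{s_n}$ agree at $t_0$, and let $I=[t_0,t_0+h)$. Lemma \ref{dual} and H\"older's inequality with the exponents \eqref{expo} yield
\[ \|\ind I(U-U')\|_{Y^{1/2}}\ls\big(\|U\|_{L^r(I\times\R^n)}+\|U'\|_{L^r(I\times\R^n)}\big)\|\ind I(U-U')\|_{Y^{1/2}}. \]
The first factor tends to zero with $h$, so $U=U'$ on $I$ for small $h$. The same holds backwards in time, and uniqueness follows.
\end{proof}

\section{Sharpness of the conditions}\label{secsharp}

We prove Theorem \ref{sharp} with triangular systems, in which resonant growth is fed into a last equation that blows up. This is in the spirit of the Schr\"odinger examples of Ozawa and Sunagawa \cite{OS}. For an example with different speeds, see \cite{Zh}. Our last equation is always
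\begin{equation}\label{last}
(\Box+m^2)y=y^2+v^2,
\end{equation}
with zero data, where $v$ is a real smooth global function determined by the other equations. We use the usual test function argument.

\begin{lemma}\label{test}
Let $\Psi=\psi^4$ with real $\psi\in C_c^\infty((0,\infty)\times\R^n)$. If \eqref{last} has a real $C^2$ solution for all $t>0$, then
\begin{equation}\label{obst}
\iint v^2\Psi\le\frac14\iint_{\Psi>0}\frac{|(\Box+m^2)\Psi|^2}{\Psi}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
We have $\iint v^2\Psi=\iint y(\Box+m^2)\Psi-y^2\Psi$, and we maximize the integrand over $y$. The resulting integral is finite because $|(\Box+m^2)\Psi|\ls\psi^2$.
\end{proof}

\subsection*{The case $s<\frac12$}
Let $v$ be a real free wave of mass $m$, with Schwartz data of bounded frequency, which is large enough to violate \eqref{obst} for some $\Psi$. Compose $v$ and $\Psi$ with a boost of Lorentz factor $\lambda$, followed by a time translation which moves the support of $\Psi$ back into $t>0$. Both sides of \eqref{obst} are unchanged. The $H^{1/2}\times H^{-1/2}$ norm of a free wave is Lorentz invariant up to constants, and the new wave has frequencies $\jb\xi\sim\lambda$. So its data have norm $O(\lambda^{s-1/2})$ in $H^s\times H^{s-1}$, which tends to zero.

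\subsection*{The case $\frac12\le s<\frac n2-2$}
Let $v$ be the free wave with data $(A\lambda^2f(\lambda x),0)$, where $0\neq f\in C_c^\infty$ is real. As $\lambda\to\infty$, the function $\lambda^{-2}v(\cdot/\lambda)$ converges locally uniformly to $Av_\infty$, where $v_\infty$ solves the wave equation with data $(f,0)$. Choose $\Psi$ with $\iint v_\infty^2\Psi>0$, and test with $\Psi(\lambda\,\cdot)$. The left side of \eqref{obst} is comparable to $A^2\lambda^{3-n}$, and the right side is $O(\lambda^{3-n})$. So \eqref{obst} fails for a large fixed $A$ and all large $\lambda$, while the data have norm $O(A\lambda^{s+2-n/2})$, which tends to zero.

\subsection*{The case of resonant masses}
Suppose that $n=2$ and $m_3\ge m_1+m_2$, or that $n=3$ and $m_3=m_1+m_2$. Choose forward vectors $Q_1,Q_2$ with $Q_j^2=m_j^2$ and $(Q_1+Q_2)^2=m_3^2$, whose spatial parts lie on the first axis. For $n=3$ take both spatial parts to be zero. For large $T$ let
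\[ \cQ=\begin{cases}[-T^{-1},T^{-1}]\times[-T^{-1/2},T^{-1/2}],&n=2,\\ [-T^{-1/2},T^{-1/2}]^3,&n=3.\end{cases} \]
In both cases $|\cQ|\sim T^{-3/2}$. Each of the functions $\jb\xi_{m_j}$ varies by $O(1/T)$ on the translates of $5\cQ$ centered at $\pm\vec Q_1$, $\pm\vec Q_2$ or $\vec Q_1+\vec Q_2$.

Let $v_0$ be a free wave of mass $m_1$, let $z_1,\dots,z_4$ be free waves of mass $m_2$, and solve with zero data
\[ (\Box+\mu_l^2)v_l=z_lv_{l-1},\qquad l=1,\dots,4,\qquad(\mu_1,\mu_2,\mu_3,\mu_4)=(m_3,m_1,m_3,m_1). \]
Together with \eqref{last} for $v=v_4$ and $m=m_1$, this is a system of ten equations.

For the moment allow complex data. Let $v_0,z_1,z_2,z_3,z_4$ be half waves with space-time frequencies near $Q_1,Q_2,-Q_2,Q_2,-Q_2$, respectively. As their spatial Fourier transforms at $t=0$ take nonnegative $L^2$-normalized bump functions adapted to the corresponding translates of $\cQ$. The data are $O(1)$ in every Sobolev space, and each bump has integral comparable to $T^{-3/4}$.

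Fix one spatial frequency in each of the five supports. Its contribution to $v_l$ is a plane wave with amplitude $y_l(t)$, where
\[ y_0=e^{it\omega_0},\qquad y_l(t)=\int_0^t\frac{\sin((t-t')\omega_l)}{\omega_l}\,e^{it'\sigma_l}y_{l-1}(t')\,dt'. \]
Here $\sigma_l$ is the time frequency of $z_l$, and $\omega_l\sim1$ satisfies $\omega_l-\omega_{l-1}-\sigma_l=O(1/T)$. We expand the sine and integrate the oscillating half by parts. By induction, for $0\le t\le T$ and $1\le l\le4$,
\[ y_l(t)=e^{it\omega_l}\Big(\frac{t^l}{l!\prod_{j=1}^l(2i\omega_j)}+O\big(t^{l+1}/T+(1+t)^{l-1}\big)\Big). \]
Fix a small $\delta>0$, and let $\delta T\le t\le\delta T+1$ and $|x|\le1$. For large $T$, all contributions to $v_4(t,x)$ then have the same argument up to $O(\delta)$. Therefore
\[ |v_4(t,x)|\gtrsim T^4\,(T^{-3/4})^5=T^{1/4}. \]

The function $v_4$ is multilinear in the five free waves. Splitting them into real and imaginary parts, we find real data of size $O(1)$ with $\iint v_4^2\Psi\gtrsim T^{1/2}$, where $\Psi$ is a time translate of a fixed test function. After multiplying the data by any $\epsilon>0$, the left side of \eqref{obst} is still $\gtrsim\epsilon^{10}T^{1/2}$, whereas the right side does not depend on $T$. So \eqref{obst} fails for large $T$, and Theorem \ref{sharp} is proved.\qed

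\appendix

\section{Proof of the bilinear estimate}\label{app}

We use the setting of Section \ref{secbil}, including the identification \eqref{coord}. The argument has three steps. A $TT^*$ expression is rewritten so that Lorentz symmetry turns it into a superposition of circular means, which shows that distant times are almost orthogonal. This gives an $L^q_t$ bound with $q<2$ at each time scale. Finally, a decomposition of $f$ and $g$ by size singles out one dominant scale.

\subsection*{Circular and spherical means}
Let $S$ be the complete simply connected surface of constant curvature $\kappa$. Put
\begin{equation}\label{zdef}
z(y,y')=\kappa^{-1}\big(1-\cos(\sqrt\kappa\operatorname{dist}(y,y'))\big),
\end{equation}
with the usual interpretation for $\kappa\le0$. In polar coordinates the area element is $dz\,d\vartheta$. Let $\cM_z$ be the operator of averaging over the circles $z(y,\cdot)=z$. It is a self-adjoint contraction on $L^2(S)$. On the sphere, an estimate of the following kind is due to Lafforgue \cite{La}.

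\begin{lemma}\label{circle}
If $z,z'>0$ and $|\kappa|\max(z,z')\le\frac12$, then $\|\cM_z-\cM_{z'}\|\ls(|z-z'|/z)^{1/4}$.
\end{lemma}

\begin{proof}
We may assume that $\varepsilon=|z-z'|/z$ is small. By the law of cosines, $\cM_z\cM_{z'}$ is the average of $\cM_{a-b\cos\vartheta}$ over $\vartheta\in[0,\pi]$, where
\[ a=z+z'-\kappa zz',\qquad b=\sqrt{zz'(2-\kappa z)(2-\kappa z')}. \]
The variable $x=a-b\cos\vartheta$ has density $\pi^{-1}(b^2-(x-a)^2)_+^{-1/2}$. For the pairs $(z,z)$, $(z,z')$, $(z',z)$ and $(z',z')$ we have $b\sim z$, and the values of $a$ and of $b$ differ by $O(\varepsilon z)$. So the four densities differ by $O(\varepsilon^{1/2})$ in $L^1$. Hence $\|\cM_z-\cM_{z'}\|^2=\|(\cM_z-\cM_{z'})^2\|\ls\varepsilon^{1/2}$.
\end{proof}

\begin{lemma}\label{kernel}
Let $|\kappa|z_0\le\frac1{20}$, $\mu\sim1$, $c\in\R$, $T>0$ and $|\Psi(x)|\le\jb x^{-5}$. If $h,h'\in L^2(S)$ are such that $z(y,y')\le z_0$ on the product of their supports, then
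\[ \Big|\iint T\Psi\big(T(c+\mu z(y,y'))\big)h(y)h'(y')\,dy\,dy'\Big|\ls\|h\|_{L^2}\|h'\|_{L^2}. \]
If $\int\Psi=0$, the right side may be multiplied by $\jb{Tc}^{-1/4}$.
\end{lemma}

\begin{proof}
Let $\mathcal K(z)=\chi(z/z_0)\cM_z$ for $z>0$, and let $\mathcal K(z)=0$ otherwise. Our form is that of the operator $2\pi\int_\R T\Psi(T(c+\mu z))\mathcal K(z)\,dz$, which gives the first claim. For $z_*\ne0$ and all real $z$ we have
\[ \|\mathcal K(z)-\mathcal K(z_*)\|\ls(|z-z_*|/|z_*|)^{1/4}. \]
This is trivial if $|z-z_*|\ge|z_*|/2$. Otherwise either both operators vanish, or $0<z_*\le4z_0$ and Lemma \ref{circle} applies. If $\int\Psi=0$ and $c\neq0$, we may subtract $\mathcal K(z_*)$ with $z_*=-c/\mu$ under the integral. This gives the bound $|Tc|^{-1/4}$.
\end{proof}

The next lemma is a form of the classical $L^{4/3}\to L^4$ bound for spherical means.

\begin{lemma}\label{sphere}
Let $E,E'$ be subsets of hyperbolic space $\HH^3$ of measure $O(1)$, and let $J$ be an interval in a fixed compact subset of $(0,\infty)$. Then
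\[ \big|\{(y,y')\in E\times E':\operatorname{dist}(y,y')\in J\}\big|\ls|J|\,|E|^{3/4}|E'|^{3/4}. \]
\end{lemma}

\begin{proof}
The mean $\mathcal A_r$ over spheres of radius $r$ is the spectral multiplier $\sin(\lambda r)/(\lambda\sinh r)$ of $\lambda=\sqrt{-\Delta-1}\ge0$, see \cite{He}. Hence $\|\mathcal A_r-\mathcal A_{r'}\|\ls|r-r'|$ for $r,r'\sim1$. The average of $\mathcal A_{r'}$ over $r\le r'\le r+\varepsilon$ has a kernel of size $O(1/\varepsilon)$. Thus
\[ \langle\mathcal A_r\ind E,\ind{E'}\rangle\ls\varepsilon^{-1}|E||E'|+\varepsilon|E|^{1/2}|E'|^{1/2}. \]
Take $\varepsilon=(|E||E'|)^{1/4}$ and integrate over $r\in J$.
\end{proof}

\subsection*{A quadrilinear estimate}
For a function $F(t,x)$ put
\[ \tilde F(t,\zeta)=\theta_3(\zeta)e^{it\phi_3(\zeta)}\int F(t,x)e^{ix\cdot\zeta}\,dx, \]
so that $X(\cdot\,;f,g)=\tilde F$ for $F=S_1f\,S_2g$. By Young's inequality,
\begin{equation}\label{young}
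\|X(t;f,g)\|\ls\min(\|f\|_{L^1}\|g\|,\ \|f\|\|g\|_{L^1},\ \|f\|\|g\|).
\end{equation}
The time frequencies of $X$ are values of $\sum_j\phi_j(\xi_j)$, and by \eqref{ref} they lie in $[-1/R_0,1/R_0]$, where $R_0=(C\eta)^{-1}$. For an even Schwartz function $\omega$ define
\[ \cB^\omega_T(F,F')=\iint\omega\Big(\frac{t-t'}T\Big)\langle\tilde F(t),\tilde F'(t')\rangle\,dt\,dt'. \]
We call $f$ a \emph{$\rho$-block} if $\rho\ge R_0$ and $|f|\le\rho\ind E$ for a set with $|E|\le\rho^{-2}$. In that case $\|f\|\le1$ and $\|f\|_{L^1}\le1/\rho$.

\begin{lemma}\label{quad}
Let $R\ge R_0$, and let $g,g'\in L^1_tL^2\cap L^2_tL^2$ have time frequencies in $[-2/R,2/R]$. Let $v(t)=(S_2g(t))(t)$ and $F=S_1f\cdot v$, and define $v',F'$ in the same way from $g',f'$. For all $T>0$ the following hold.
\begin{enumerate}
\item[(a)] $|\cB_T^\omega(F,F')|\ls R^{-1}\|f\|\|f'\|\|g\|_{L^2_tL^2}\|g'\|_{L^2_tL^2}$.
\item[(b)] If $\omega(0)=0$, the bound in (a) may be multiplied by $(R/T)^{1/4}$.
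\item[(c)] Let $\omega(0)=0$, and let $f=f'$ be a $\rho_1$-block. Suppose that $g(t)=\alpha(t)g_0$ and $g'(t)=\alpha'(t)g_0$ for a $\rho_2$-block $g_0$, and that $|\hat\alpha(\sigma)|,|\hat\alpha'(\sigma)|\le\mu(|\sigma|)$ with $\mu$ nonincreasing. Then
\[ |\cB^\omega_T(F,F')|\ls\|\mu\|_{L^1}^2\big(\sqrt{\rho_1\rho_2}/T\big)^{1/4}. \]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: an invariant multiplier.} With $P=(\tau,\xi)$, Plancherel's theorem gives
\[ \cB^\omega_T(F,F')=\frac1{2\pi}\int T\hat\omega\big(T(\tau+\phi_3(-\xi))\big)\theta_3(-\xi)^2\hat F(P)\overline{\hat F'(P)}\,dP. \]
The Fourier supports lie within $O(\eta)$ of $-P_3$. There $\tau+\phi_3(-\xi)=a(P)(P^2-m_3^2)$, with $a$ smooth and $|a|\sim1$. Multiply $\theta_3(-\xi)^2\hat\omega(a(P)x)$ by a smooth cutoff in $P$ which equals one on the supports, and expand it in a Fourier series in $P$. The coefficients satisfy $|\Psi_j(x)|\ls\jb j^{-5}\jb x^{-5}$ for $j\in\Z^4$, and $\int\Psi_j=0$ if $\omega(0)=0$. The exponentials can be absorbed into $f$ and $\hat v$, and only the moduli of these functions will enter our bounds. So it suffices to estimate
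\[ B=\int T\Psi\big(T(P^2-m_3^2)\big)\hat F(P)\overline{\hat F'(P)}\,dP \]
for a single $\Psi$ as in Lemma \ref{kernel}.

Rescaling the frequencies, we may assume $m_1=1$. Let $\HH$ be the sheet of $p^2=1$ through $P_1$, with its volume $\nu$. Write $\widehat{S_1f}=\mathbf f\,d\nu$, so that $|\mathbf f|\ls|f|$, and similarly for $f'$. Substituting $k=p+p'-P$, we find that $B$ is a constant multiple of
\begin{equation}\label{cross}
\int\!\!\iint T\Psi\big(T((p+p'-k)^2-m_3^2)\big)\,H_k(p)\,H_k'(p')\,d\nu(p)\,d\nu(p')\,dk,
\end{equation}
where
\[ H_k(p)=\mathbf f(p)\overline{\hat v'(p-k)},\qquad H'_k(p')=\overline{\mathbf f'(p')}\,\hat v(p'-k). \]
Note that each wave of $F$ is now paired with the other wave of $F'$.

\emph{Step 2: coordinates adapted to $k$.} On the support, $k=P_1-P_2+O(\eta)$. Put $b=P_1\cdot k$ and $d=(b^2-k^2)^{1/2}$. Since $P_1,P_2$ are linearly independent,
\[ d^2=(P_1\cdot P_2)^2-m_2^2+O(\eta)\sim1. \]
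The surface $S=\{y\in\HH:y\cdot k=b\}$ passes through $P_1$. It is a sphere, a horosphere or an equidistant surface, of constant curvature $\kappa=k^2/d^2=O(1)$. A unit speed geodesic of $S$ satisfies $\ddot y=-\kappa y+bd^{-2}k$. Hence $z=y\cdot y'-1$ satisfies $\ddot z=1-\kappa z$ along geodesics issuing from $y'$, and it coincides with \eqref{zdef}.

The unit normal of $S$ in $\HH$ is $(k-by)/d$. So normal coordinates near $S$ are given by
\[ p=w(r)y+\frac{\sinh r}d\,k,\qquad w(r)=\cosh r-\frac bd\sinh r,\qquad d\nu=w(r)^2\,dr\,dy. \]
On the supports, $|r|\ls\eta$ and $y=P_1+O(\eta)$. Since $y\cdot k$ is constant on $S$, the difference $p\cdot p'-w(r)w(r')\,y\cdot y'$ does not depend on $y,y'$. Evaluating at $y=y'$ gives
\[ p\cdot p'=\cosh(r-r')+w(r)w(r')z(y,y'). \]
Also $p\cdot k=b\cosh r-d\sinh r$. Thus $\lambda(r)=(p-k)^2$ is independent of $y$, and
\begin{equation}\label{lam}
\frac{d\lambda}{dr}=\sqrt{(1+k^2-\lambda)^2-4k^2}\sim1 .
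\end{equation}
Expanding the square, we obtain
\begin{equation}\label{cdef}
\begin{gathered}
(p+p'-k)^2-m_3^2=c+2w(r)w(r')z(y,y'),\\
c=2\cosh(r-r')+\lambda(r)+\lambda(r')-k^2-m_3^2 .
\end{gathered}
\end{equation}
For small $\eta$ we can apply Lemma \ref{kernel} to the $y,y'$ integrals in \eqref{cross}. This gives
\begin{equation}\label{reduced}
|B|\ls\int\!\!\iint W\,A(k,r)A'(k,r')\,dr\,dr'\,dk .
\end{equation}
Here $A(k,r)$ and $A'(k,r')$ are the $L^2(dy)$ norms of $H_k$ and $H_k'$. The weight is $W=1$ in case (a), and $W=\jb{Tc}^{-1/4}$ in cases (b) and (c).

\emph{Step 3: proof of (a) and (b).} On the supports $|\lambda-m_2^2|\ls1/R$. By \eqref{lam}, for fixed $k$ the variables $r,r'$ lie in an interval of length $O(1/R)$. By \eqref{cdef} we have $\partial_rc,\partial_{r'}c\sim1$. So the integral of $W$ in either variable is $O(R^{-1})$ in case (a), and $O(R^{-1}(R/T)^{1/4})$ in case (b). We conclude by Schur's test and the Cauchy-Schwarz inequality in $k$, since
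\[ \iint A^2\,dr\,dk\ls\|f\|^2\|g'\|^2_{L^2_tL^2},\qquad\iint A'^2\,dr'\,dk\ls\|f'\|^2\|g\|^2_{L^2_tL^2}. \]

\emph{Step 4: proof of (c).} At a frequency $\ell=(\tau,\xi)$ near $P_2$ we have $|\tau-\phi_2(\xi)|\sim|\ell^2-m_2^2|$. Hence $|\hat v(\ell)|,|\hat v'(\ell)|\ls\mu_1(\ell^2)|g_0(\xi)|$, where $\mu_1(\lambda)=\mu(c_0|\lambda-m_2^2|)$ for a small constant $c_0$. Insert this into \eqref{reduced}, and use the inequality between arithmetic and geometric means together with the symmetry of $c$ in $r,r'$. We write $\lambda=\lambda(r)$, $\lambda'=\lambda(r')$ and change variables from $k$ to $\ell=p-k$. With $d\nu_\lambda=\delta(\ell^2-\lambda)\,d\ell$, the result is
\[ |B|\ls\iint\mu_1(\lambda)\mu_1(\lambda')\Big[\iint\jb{Tc}^{-1/4}|f(p)|^2|g_0(\ell)|^2\,d\nu(p)\,d\nu_\lambda(\ell)\Big]d\lambda\,d\lambda', \]
where $p$, $\ell$ and $\lambda'$ stay within $O(\eta)$ of $P_1$, $P_2$ and $m_2^2$.

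Fix $\lambda$ and $\lambda'$. Integrating \eqref{lam} shows that $r-r'$ is a smooth function of $k^2$, of size $O(\eta)$ and with bounded derivative. So $c$ is a function of $k^2$ with derivative $-1+O(\eta)$. Moreover $k^2=1+\lambda-2p\cdot\ell$, and $|p\cdot\ell|/\sqrt\lambda$ is the hyperbolic cosine of the distance between $p$ and the point $\pm\ell/\sqrt\lambda$ of $\HH$. This distance is comparable to one, and the condition $|c|\le\varepsilon$ confines it to an interval of length $O(\varepsilon)$.

By Lemma \ref{sphere}, the set $\{|c|\le\varepsilon\}$ therefore has measure
\[ \ls\min\big(1,\ \rho_1^2\rho_2^2\,\varepsilon\,(\rho_1\rho_2)^{-3/2}\big)=\min(1,\varepsilon\sqrt{\rho_1\rho_2}) \]
with respect to $|f|^2d\nu\,|g_0|^2d\nu_\lambda$. Summing over $\varepsilon=2^j/T$, $j\ge0$, bounds the bracket by $O((\sqrt{\rho_1\rho_2}/T)^{1/4})$.
\end{proof}

\subsection*{The estimate at one scale}
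Put $X_R=\varphi_R*X$ and $\Lambda_R=\varphi_R*\Lambda$. Note that $X_R=X$ for $R\le R_0$.

\begin{lemma}\label{scale}
Let $\frac{60}{31}<q_0<2$. For all $R>0$,
\[ \|X_R(\cdot\,;f,g)\|_{L^\infty_tL^2}\ls R^{-1}\|f\|\|g\|,\qquad\|X_R(\cdot\,;f,g)\|_{L^{q_0}_tL^2}\ls R^{\frac1{q_0}-1}\|f\|\|g\|. \]
\end{lemma}

\begin{proof}
It is enough to consider $R\ge R_0$. Let $\omega_0=\varphi/\varphi(0)$ and $\omega_1=\omega_0(\cdot/2)-\omega_0$, so that $\omega_1(0)=0$. If $\tilde F\in L^1_tL^2$, dominated convergence gives, for every $T_0>0$,
\begin{equation}\label{tele}
\Big\|\int\tilde F\,dt\Big\|^2=\lim_{T\to\infty}\cB_T^{\omega_0}(F,F)=\cB^{\omega_0}_{T_0}(F,F)+\sum_{j\ge0}\cB^{\omega_1}_{2^jT_0}(F,F).
\end{equation}
The $L^\infty$ bound at time $t_0$ follows from the first equality and Lemma \ref{quad}(a), applied to $F=\varphi_R(t_0-t)S_1f\,S_2g$.

Now let $G$ be a finite union of intervals with $|G|=MR$, $M\ge1$. Let $f_\sigma,g_\sigma$ be step functions of $\sigma\in G$ with values in the unit ball of $L^2$. Then
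\[ Z=\int_GX_R(\sigma;f_\sigma,g_\sigma)\,d\sigma=\int\tilde F\,dt,\qquad F=\int_G\varphi_R(\sigma-t)\,S_1f_\sigma\,S_2g_\sigma\,d\sigma . \]
We use \eqref{tele} with $T_0=LR$, where $L\ge1$. The term $\cB^{\omega_0}_{T_0}$ involves only the time frequencies of $\tilde F$ in $[-2/R,2/R]$. These do not change if $X$ is replaced by $X_{R/4}$ in the formula for $\tilde F$. With $\Theta=|\varphi_R|*\ind G$, Plancherel's theorem thus gives
\begin{equation}\label{nearterm}
|\cB^{\omega_0}_{T_0}(F,F)|\ls LR\int\Theta(t)^2\sup_{\sigma\in G}\|X_{R/4}(t;f_\sigma,g_\sigma)\|^2\,dt .
\end{equation}
Note that $\|\Theta\|_{L^r}\ls(MR)^{1/r}$ for $r\ge1$.

\emph{First application.} By the $L^\infty$ bound, \eqref{nearterm} is $O(LM)$. Applying Lemma \ref{quad}(b) to each pair $\sigma,\sigma'\in G$ gives $|\cB^{\omega_1}_T(F,F)|\ls M^2(R/T)^{1/4}$. Hence $\|Z\|^2\ls LM+L^{-1/4}M^2$, and the choice $L=M^{4/5}$ yields $\|Z\|\ls M^{9/10}$.

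For $\|f\|\le1$ define the continuous function
\[ c_R(t;f)=\sup_{\|g\|,\|h\|\le1}|\Lambda_R(t;f,g,h)|\ls R^{-1}. \]
After exchanging the indices $1$ and $3$, the bound on $Z$ says that $\int_Gc_R\,dt\ls(|G|/R)^{9/10}$. For $|G|\le R$ this is trivial. Hence $|\{Rc_R>\lambda\}|\ls R\lambda^{-10}$, and since $Rc_R$ is bounded,
\begin{equation}\label{c12}
\|c_R(\cdot\,;f)\|_{L^{12}}\ls R^{-11/12}.
\end{equation}
This extends to $R<R_0$, where $c_R=c_{R_0}$.

\emph{Second application.} Suppose now that $f_\sigma=f$ does not depend on $\sigma$. By \eqref{c12}, the right side of \eqref{nearterm} is at most
\[ LR\,\|\Theta\|_{L^{12/5}}^2\|c_{R/4}(\cdot\,;f)\|_{L^{12}}^2\ls LM^{5/6}. \]
Moreover, $F$ itself now has the form required in Lemma \ref{quad}, with $g(t)=\int_G\varphi_R(\sigma-t)g_\sigma\,d\sigma$ and $\|g(t)\|\le\Theta(t)$. So $|\cB_T^{\omega_1}(F,F)|\ls M(R/T)^{1/4}$. Hence $\|Z\|^2\ls LM^{5/6}+L^{-1/4}M$, and the choice $L=M^{2/15}$ yields $\|Z\|\ls M^{29/60}$.

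After exchanging the indices $2$ and $3$, this says that
\[ \int_G\|X_R(t;f,g)\|\,dt\ls(|G|/R)^{29/60}\qquad\text{for }\|f\|,\|g\|\le1. \]
Therefore $|\{R\|X_R\|>\lambda\}|\ls R\lambda^{-60/31}$. Together with the $L^\infty$ bound this proves the lemma.
\end{proof}

\subsection*{Summation over the scales}
We combine a decomposition by size with a Whitney decomposition in time, as in the endpoint argument of Keel and Tao \cite{KT}.

\begin{proof}[Proof of Proposition \ref{bilin}]
Fix $q_0<q_1<q<2$, with $q_0$ as in Lemma \ref{scale}, and fix $\gamma>0$ with
\[ \gamma\le1-q_0/q_1,\qquad\gamma q_1<(q-q_1)/10. \]

\emph{Step 1: reduction to blocks.} We may assume that $f$ is supported in the support of $\theta_1$, whose measure is less than $R_0^{-2}$ for small $\eta$. Let $f^*$ be its decreasing rearrangement. For $\rho=2^jR_0$, $j\ge0$, take the piece of $f$ which corresponds to $f^*$ on $(\rho^{-2}/4,\rho^{-2}]$. This gives $f=\sum_\rho a_\rho f_\rho$, with $\rho$-blocks $f_\rho$, with $a_\rho=\rho^{-1}f^*(\rho^{-2}/4)$, and with $\sum_\rho a_\rho^2\ls\|f\|^2$. Decompose $g$ in the same way.

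So let $f$ be a $\rho_1$-block and $g$ a $\rho_2$-block, and put
\[ \rho=\max(\rho_1,\rho_2),\qquad\rho_*=\sqrt{\rho_1\rho_2}. \]
By Schur's test it suffices to prove
\begin{equation}\label{goal}
\sum_k\Big\|\int_{I_k}X\,dt\Big\|^q\ls(\rho_*/\rho)^{\gamma q_1}.
\end{equation}

\emph{Step 2: short intervals.} By \eqref{young} we have $\|X(t)\|\ls1/\rho$. Hence Lemma \ref{scale} gives $\|X_R\|_{L^\infty_tL^2}\ls R^{-1}\min(1,R/\rho)$. Interpolating with the $L^{q_0}$ bound, we obtain
\begin{equation}\label{gain}
R^{1-\frac1{q_1}}\|X_R\|_{L^{q_1}_tL^2}\ls(R/\rho)^\gamma .
\end{equation}
The function $D_R=X_R-X_{2R}$ has time frequencies of size $1/R$. So it has a primitive $E_R$ with $\|E_R\|_{L^{q_1}_tL^2}\ls R\|D_R\|_{L^{q_1}_tL^2}$. For every bounded interval $I$,
\[ \Big\|\int_ID_R\,dt\Big\|^{q_1}\ls\int_IR^{q_1-1}\|D_R\|^{q_1}+R^{-1}\|E_R\|^{q_1}\,dt . \]
For $|I|\le R$ this is H\"older's inequality. Otherwise, compare the value of $E_R$ at each endpoint with its mean over the adjacent subinterval of length $R$. By \eqref{gain}, any disjoint intervals $J_k$ therefore satisfy
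\begin{equation}\label{piece}
\Big(\sum_k\Big\|\int_{J_k}D_R\,dt\Big\|^{q_1}\Big)^{1/q_1}\ls(R/\rho)^\gamma .
\end{equation}
Summing over $R=2^{-j}\rho_*$, $j\ge1$, we see that $X-X_{\rho_*}$ obeys \eqref{goal}.

It remains to treat $Y(I)=\int_IX_{\rho_*}\,dt$. From now on $T=2^j\rho_*$ with $j\ge0$. Write $X_{\rho_*}=X_T+\sum_{\rho_*\le R<T}D_R$. Using \eqref{gain} and H\"older's inequality for the first term and \eqref{piece} for the others, we get
\begin{equation}\label{mesh}
\sum_k\|Y(J_k)\|^{q_1}\ls(T/\rho)^{\gamma q_1}\qquad\text{for disjoint intervals with }|J_k|\le T.
\end{equation}

\emph{Step 3: separated intervals.} Let $J,J'$ be intervals of length at most $T$, such that $T\le|t-t'|\le4T$ on $J\times J'$. We claim that
\begin{equation}\label{sep}
|\langle Y(J),Y(J')\rangle|\ls(\rho_*/T)^{1/5}.
\end{equation}
We have $Y(J)=\int\alpha X\,dt$ with $\alpha=\varphi_{\rho_*}*\ind J$, and similarly $Y(J')=\int\alpha'X\,dt$. Choose an even $\omega\in C_c^\infty$ with $\omega(0)=0$ and $\omega=1$ on $[\frac12,5]$. Let $F=\alpha S_1f\,S_2g$ and $F'=\alpha'S_1f\,S_2g$.

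The difference $\langle Y(J),Y(J')\rangle-\cB_T^\omega(F,F')$ involves only pairs $(t,t')$ for which $t$ is at distance at least $T/4$ from $J$, or $t'$ is at distance at least $T/4$ from $J'$. By the decay of $\varphi$ and the bound $\|X(t)\|\ls1/\rho$, it is
\[ O\big(\rho^{-2}T^2(\rho_*/T)^3\big)=O(\rho_*/T). \]
Next apply Lemma \ref{quad}(c) with $R=\rho_*$ and $\mu(\sigma)=C\min(T,1/\sigma)\ind{\sigma\le2/\rho_*}$. It gives $|\cB_T^\omega(F,F')|\ls\log^2(2T/\rho_*)\,(\rho_*/T)^{1/4}$, and \eqref{sep} follows.

\emph{Step 4: conclusion.} Consider the dyadic intervals $[lT,(l+1)T)$, $l\in\Z$. Write $J\sim J'$ if $J,J'$ have the same length and are neither equal nor adjacent, but have adjacent parents. A pair of times lies either in equal or adjacent intervals of length $\rho_*$, or in exactly one product $J\times J'$ with $J\sim J'$. Therefore
\[ \|Y(I)\|^2\le3\sum_{|J|=\rho_*}\|Y(I\cap J)\|^2+\sum_T\sum_{J\sim J',\,|J|=T}|\langle Y(I\cap J),Y(I\cap J')\rangle|. \]
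Raise this to the power $q/2<1$, use subadditivity, and sum over $I=I_k$. For fixed $T$ the intervals $I_k\cap J$ are disjoint and have length at most $T$, and each $J$ has $O(1)$ partners $J'$. By \eqref{sep},
\[ |\langle Y(I\cap J),Y(I\cap J')\rangle|^{q/2}\ls(\rho_*/T)^{\frac{q-q_1}{10}}\big(\|Y(I\cap J)\|^{q_1}+\|Y(I\cap J')\|^{q_1}\big). \]
Now \eqref{mesh} and the choice of $\gamma$ give
\[ \sum_k\|Y(I_k)\|^q\ls(\rho_*/\rho)^{\gamma q}+\sum_T(\rho_*/T)^{\frac{q-q_1}{10}}(T/\rho)^{\gamma q_1}\ls(\rho_*/\rho)^{\gamma q_1}. \]
This proves \eqref{goal}, and with it the proposition.
\end{proof}

\end{document}
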